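\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\si}{\frac{\infty}{2}}
\newcommand{\rp}{\Delta^{re}_+}
\newcommand{\rn}{\Delta^{re}_-}
\newcommand{\ex}{\mathrm{e}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Co}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

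\title{Two-sided BGG resolutions from a contracting homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Arakawa's theorem on two-sided BGG resolutions of admissible representations of affine Kac-Moody algebras. For each integral simple root the BGG complex has an explicit contractible subcomplex. This fact shows that the complex is a resolution, and it also supplies the maps between twisted BGG complexes whose limit is the two-sided resolution. The proof applies to all regular dominant weights of non-critical level.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a non-twisted affine Kac-Moody algebra. Its Wakimoto modules, found in \cite{Wak86} for $\widehat{\mathfrak{sl}}_2$ and in \cite{FF88} in general, are free field representations with the characters of Verma modules. To study an irreducible module $L(\lam)$ by free fields one needs a two-sided resolution, that is, a complex
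\[
C(\lam):\quad\cdots\to C^{-1}(\lam)\to C^0(\lam)\to C^1(\lam)\to\cdots
\]
of direct sums of Wakimoto modules whose only cohomology is $L(\lam)$ in degree $0$. Such complexes were obtained in \cite{FF90} for integrable representations, and in \cite{BF90,FF90} for admissible representations of $\widehat{\mathfrak{sl}}_2$. Frenkel, Kac and Wakimoto \cite[Conjecture 3.5.1]{FKW92} predicted them for principal admissible representations in every rank. Arakawa \cite[Theorem 6.11]{Ara} constructed them for all $G$-integrable admissible representations. He also showed that the components of the differential along coverings of the semi-infinite Bruhat ordering are non-zero and unique up to scalars. For more general admissible weights he obtained resolutions by twisted Wakimoto modules \cite[Theorem 6.15]{Ara}.

We give a simpler proof of both theorems (Theorem \ref{Th:main} and Corollary \ref{Co:adm}). It works for any regular dominant weight of non-critical level and any twist. In particular, every admissible representation has a resolution by untwisted Wakimoto modules.

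Like Arakawa, we follow Arkhipov \cite{Ark96} in taking a limit of twisted BGG complexes. The proof in \cite{Ara}, the only one we know in this generality, has four main steps.
\begin{enumerate}
\item The one-sided resolution is transferred from the integrable case \cite{GL76,RW82} by Fiebig's equivalence \cite{Fie06}.
\item The twisted complexes are shown to be resolutions by a Borel-Weil-Bott theorem for derived twisting functors of the integral Weyl group.
\item They are assembled into an inductive system by adjusting the scalars in their differentials, with a case analysis of Bruhat squares.
\item The components of the limit are shown to be non-zero by a determinant formula \cite{Fre92}.
\end{enumerate}

We replace the first three steps by one observation. Let $B$ be the BGG complex, not yet known to be exact, and let $s$ be the reflection in an integral simple root. The Verma modules in $B$ come in pairs $M(s\circ\mu)\hookrightarrow M(\mu)$. The smaller members and their images span a subcomplex $J$, which has a contracting homotopy $h$ (Lemma \ref{Lem:homotopy}). The quotient $P=B/J$ is integrable for the corresponding $\mathfrak{sl}_2$, hence so is the cohomology of $B$. An induction on the height of a root then shows that $B$ resolves $L(\lam)$. Moreover the twisting functor $T_s$ gives an exact sequence $0\to P\to T_sJ\to T_sB\to0$, and
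\[
B\longrightarrow P\longrightarrow T_sJ\xrightarrow{\ T_sh\ }T_sJ\longrightarrow T_sB
\]
is a quasi-isomorphism $B\to T_sB[-1]$ that respects the summands. These maps form the inductive system, and no scalars have to be adjusted. The fourth step follows from the description of their kernels.

We use twisting functors only for simple reflections of $\g$, and prove what we need about them. Apart from standard facts on Coxeter groups, we quote three classical statements (Theorem \ref{Th:classical}) and the freeness properties \eqref{eq:W} of Wakimoto modules. All of these are also used in \cite{Ara}.

Several auxiliary ideas are borrowed. Lemmas \ref{Lem:rank-one}--\ref{Lem:singular} are forms of known properties of twisting functors \cite{Ark96,AL03,AS03}. Proposition \ref{Pro:limit} is due to Arkhipov, and our proof of it resembles an argument in \cite[Proposition 5.2]{Fre05}. Lowering the height of a root by non-integral simple reflections is a device of \cite[\S2]{KT98}. The complex $P$ is Lepowsky's parabolic BGG complex \cite{Lep77}, whose exactness is deduced from that of $B$ in \cite{HK07}. Reduction to rank one goes back to Demazure \cite{Dem76}, and it underlies a recent geometric proof of the finite-dimensional BGG theorem \cite{Zhg}.

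Section \ref{sec:order} fixes the combinatorics and \S\ref{sec:twist} treats twisting functors. In \S\ref{sec:wak} we recognize Wakimoto modules as limits. Section \ref{sec:bgg} contains the contracting homotopy and its two consequences. The main theorem is stated and proved in \S\ref{sec:main}.

\section{Semi-infinite Bruhat ordering}\label{sec:order}

\subsection{Notation}
Let $\mathring\g$ be a complex simple Lie algebra, with Cartan subalgebra $\mathring\h$, positive roots $\mathring\Delta_+$ and Weyl group $\mathring\W$. Let
\[
\g=\mathring\g[t,t^{-1}]\oplus\C K\oplus\C D=\n_-\oplus\h\oplus\n_+
\]
be its affinization, and $U=U(\g)$. We write $\Delta^{re}_\pm$ for the positive and negative real roots, $Q_+$ for the monoid generated by the simple roots, and $\W$ for the Weyl group, with $w\circ\mu=w(\mu+\rho)-\rho$. A real root has the form $\beta=\bar\beta+j\delta$ with $\bar\beta$ a root of $\mathring\g$.

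All modules are $\h$-semisimple, and \emph{free} means free on a set of weight vectors. Let $\tau$ be the Chevalley anti-involution and $Y^\vee$ the contragredient dual of $Y$. Thus $\Hom_\g(M,Y^\vee)$ is the space of \emph{contravariant forms}, the bilinear forms $b$ on $M\times Y$ with $b(xm,m')=b(m,\tau(x)m')$. Differentials have degree $+1$. The complex $X[-1]$ has $X^{i-1}$ in degree $i$ and the negated differential.

Let $M(\mu)$ be the Verma module and $L(\mu)$ its simple quotient. A module is \emph{of type $\mu$} if it has the character of $M(\mu)$. If $X$ is of type $\nu$, then
\begin{equation}\label{eq:bound}
\dim\Hom_\g(M(\mu),X)\le[X:L(\mu)]=[M(\nu):L(\mu)].
\end{equation}

\subsection{Orbits}
Let $\lam\in\h^*$ be \emph{non-critical} and \emph{regular dominant}. This means that $(\lam+\rho)(K)\ne0$ and that $\langle\lam+\rho,\beta^\vee\rangle\notin\Z_{\le0}$ for $\beta\in\rp$. Let $\Delta(\lam)$ be the set of real roots $\beta$ with $\langle\lam,\beta^\vee\rangle\in\Z$. Their reflections generate a Coxeter group $\W(\lam)$, which is the Weyl group of a Kac-Moody algebra \cite[\S2.2]{KT98}. An \emph{orbit} will always mean a set $\Lam=\W(\lam)\circ\lam$ with $\lam$ as above. We call the roots in $\Delta(\lam)$ \emph{integral} for $\Lam$.

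For $\mu\in\Lam$ put
\[
N(\mu)=\{\beta\in\rp:\langle\mu+\rho,\beta^\vee\rangle\in\Z_{<0}\},\qquad\ell(\mu)=\#N(\mu).
\]
Then $N(w\circ\lam)=\Delta(\lam)\cap\rp\cap w(\rn)$. So $w\mapsto w\circ\lam$ identifies $\W(\lam)$ with $\Lam$, and its length function with $\ell$. Call $\mu,\nu\in\Lam$ \emph{adjacent} if $\nu=s_\beta\circ\mu$ for an integral root $\beta$. Write $\mu\rhd\nu$ if moreover $\ell(\mu)=\ell(\nu)+1$. These are the coverings of the Bruhat ordering.

Let $\alpha$ be a simple root of $\g$ and $s=s_\alpha$. If $\alpha$ is integral, then $s$ is a Coxeter generator of $\W(\lam)$ and $s\circ\Lam=\Lam$. If not, then $s\circ\lam$ is regular dominant, $s\circ\Lam$ is its orbit, and
\begin{equation}\label{eq:N}
N(s\circ\mu)=s(N(\mu))\qquad(\mu\in\Lam).
\end{equation}
Hence $\W$ permutes the orbits, and it preserves adjacency.

\subsection{Semi-infinite length}\label{sub:length}
Fix a twist $u\in\mathring\W$. The untwisted case is $u=1$. Put
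\[
\Psi=\{\beta\in\rp:\bar\beta\in u(\mathring\Delta_+)\},\qquad
\ell^\si(\mu)=\#(N(\mu)\cap\Psi)-\#(N(\mu)\setminus\Psi).
\]
Write $\mu\rhd_\si\nu$ if $\mu,\nu\in\Lam$ are adjacent and $\ell^\si(\nu)=\ell^\si(\mu)+1$. These are the coverings of the \emph{semi-infinite Bruhat ordering}.

Choose $\gamma$ in the coroot lattice of $\mathring\g$ with $(\beta|\gamma)>0$ for all $\beta\in u(\mathring\Delta_+)$. The translation $t_{-\gamma}\in\W$ sends a root $\beta$ to $\beta+(\beta|\gamma)\delta$. So the sets $\rp\cap t_{-\gamma}^j(\rn)$ have $j\,\ell(t_{-\gamma})$ elements and increase to $\Psi$. Repeating a reduced expression of $t_{-\gamma}$ therefore gives a periodic infinite reduced word $s_1s_2\cdots$. Let $\alpha_n$ be the simple root of its $n$-th letter, and put
\[
y_n=s_1\cdots s_n,\qquad\beta_n=y_{n-1}(\alpha_n),\qquad
\Psi_n=\{\beta_1,\dots,\beta_n\}=\rp\cap y_n(\rn).
\]
The sequence $\beta_1,\beta_2,\dots$ lists $\Psi$ without repetition.

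Write $\mu_n=y_n^{-1}\circ\mu$ and $c_n=\#(\Psi_n\cap\Delta(\lam))$. Since $y_n(\rp)=(\rp\setminus\Psi_n)\cup(-\Psi_n)$, for $\mu\in\Lam$ we have
\[
\ell(\mu_n)=\#(N(\mu)\setminus\Psi_n)+c_n-\#(N(\mu)\cap\Psi_n).
\]
In particular,
\begin{equation}\label{eq:degree}
c_n-\ell(\mu_n)=\ell^\si(\mu)\qquad\text{once }\Psi_n\supset N(\mu)\cap\Psi.
\end{equation}

\section{Twisting functors}\label{sec:twist}

\subsection{Simple reflections}
Let $\alpha$ be a simple root, with reflection $s$ and Chevalley generators $e,f$. Write $\n_-=\m\oplus\C f$, where $\m$ is the sum of the other negative root spaces. The automorphism $\sigma=\exp(\ad e)\exp(-\ad f)\exp(\ad e)$ lifts $s$, commutes with $\tau$, and exchanges $e$ with $-f$. Let $M^\sigma$ denote $M$ with $x\in\g$ acting as $\sigma(x)$. Let $U_f$ be the Ore localization of $U$ at the powers of $f$. Put
\[
M_f=U_f\otimes_UM,\qquad T_sM=\big((U_f/U)\otimes_UM\big)^\sigma.
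\]
The functor $T_s$ commutes with direct sums and inductive limits. On modules where $f$ acts injectively it is $M\mapsto(M_f/M)^\sigma$, so it preserves short exact sequences of such modules.

Suppose that $\fu=\fu'\oplus\C f$ is an $\h$-stable subalgebra with $\fu'\subset\m$, and that $M=U(\fu)\otimes V$ is free over $\fu$. By the PBW theorem, $f$ acts injectively on $M$ and $U(\fu)_f=U(\fu')\otimes\C[f,f^{-1}]$. Hence
\begin{equation}\label{eq:PBW}
M_f/M\cong U(\fu')\otimes f^{-1}\C[f^{-1}]\otimes V\qquad\text{as $\fu'$-modules.}
\end{equation}

\begin{Lem}\label{Lem:rank-one}
Let $M$ be a module with weights in $\mu-Q_+$ on which $f$ acts injectively.
\begin{enumerate}
\item If $\varphi:M'\to M$ is non-zero, so is $T_s\varphi$.
\item If $M$ is of type $\mu$ with highest weight vector $v$, then $T_sM$ is of type $s\circ\mu$ with highest weight vector $f^{-1}v$.
\item If $\langle\mu,\alpha^\vee\rangle\notin\Z$, then $T_sM(\mu)\cong M(s\circ\mu)$.
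\end{enumerate}
\end{Lem}
\begin{proof}
(i) If $T_s\varphi=0$, then $f^{-j}\varphi(m)\in M$ for every weight vector $m$ and every $j$. For large $j$ the weight of this vector does not occur in $M$, so $\varphi(m)=0$.

(ii) We have $\ch(M/fM)=\ex^\mu\ch U(\m)$. Filtering $M_f$ by the subspaces $f^{-j}M$ gives $\ch(M_f/M)=\ex^\mu\ch U(\m)\sum_{j\ge1}\ex^{j\alpha}$. Now apply $s$, which fixes $\ch U(\m)$. The vector $f^{-1}v$ is non-zero in $T_sM$ and has weight $s(\mu+\alpha)=s\circ\mu$.

(iii) In $M(\mu)_f$ we have $ef^{-j}v=-j(\langle\mu,\alpha^\vee\rangle+j+1)f^{-j-1}v$, and the scalar is non-zero for $j\ge1$. By \eqref{eq:PBW} with $\fu=\n_-$, the vector $f^{-1}v$ generates $T_sM(\mu)$. The claim follows from (ii).
\end{proof}

\begin{Lem}\label{Lem:adjoint}
There is an isomorphism $b\mapsto b'$ from $\Hom_\g(T_sM,Y^\vee)$ onto $\Hom_\g(M,(T_sY)^\vee)$. For weight vectors $m\in M$ and $m'\in Y$, we have $b(f^{-1}m,m')\ne0$ if and only if $b'(m,f^{-1}m')\ne0$.
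\end{Lem}
\begin{proof}
The anti-automorphism $\kappa=\tau\sigma^{-1}=\sigma^{-1}\tau$ sends $f$ to $-f$, so it acts bijectively on $U_f/U$. Consider trilinear forms $F$ on $(U_f/U)\times M\times Y$ such that, for $x\in\g$,
\[
F(ax,m,m')=F(a,xm,m'),\qquad F(xa,m,m')=F(a,m,\kappa(x)m').
\]
The rule $b(a\otimes m,m')=F(a,m,m')$ identifies them with the contravariant forms on $T_sM\times Y$. The rule $b'(m,\kappa(a)\otimes m')=F(a,m,m')$ identifies them with the contravariant forms on $M\times((U_f/U)\otimes_UY)^{\sigma^{-1}}$. Since $\sigma^2=\exp(\pi\sqrt{-1}\ad\alpha^\vee)$, the last module is isomorphic to $T_sY$ through $\exp(\pi\sqrt{-1}\,\alpha^\vee)$, which is a non-zero scalar on each weight space.
\end{proof}

\subsection{Reduced words}
For $y\in\W$ with a given reduced expression $s_1\cdots s_n$, put $T_y=T_{s_1}\cdots T_{s_n}$. For $y^{-1}$ we use the reversed word. We never need to compare two expressions. Put $\n_y=\n_-\cap y^{-1}(\n_+)$, a subalgebra of dimension $n$. Call a module \emph{$y$-free} if it is free over $\n_y$. Verma modules are $y$-free for all $y$.

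\begin{Lem}\label{Lem:free}
Let $M$ be $y$-free. In the formation of $T_yM$, each $T_{s_j}$ is applied to a module on which its generator $f$ acts injectively. Consequently:
\begin{enumerate}
\item $T_y$ preserves short exact sequences of $y$-free modules;
\item if $M$ is of type $\mu$, then $T_yM$ is of type $y\circ\mu$, and $T_y\varphi\ne0$ for every non-zero $\varphi:M'\to M$.
\end{enumerate}
\end{Lem}
\begin{proof}
Write $y=zs$ with $s=s_n$. Then $\n_y=s(\n_z)\oplus\C f$ with $s(\n_z)\subset\m$. So $f$ acts injectively on $M$, and $T_sM$ is $z$-free by \eqref{eq:PBW}. Now use induction on $n$ and Lemma \ref{Lem:rank-one}.
\end{proof}

\begin{Lem}\label{Lem:singular}
If $M$ is $y$-free and $T_yM$ has a singular vector of weight $\xi$, then $y^{-1}\circ\xi$ is a weight of $M$.
\end{Lem}
\begin{proof}
Let $\fu$ be a finite-dimensional $\h$-stable subalgebra containing $f$, and let $f$ act injectively on a module $X$. On the cochain complex $\bigwedge\fu^*\otimes X_f$, the action of $f$ is the sum of a nilpotent and an invertible operator that commute. It is therefore invertible. It is also null-homotopic, so $H^\bullet(\fu,X_f)=0$. Hence
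\[
H^i(s(\fu),T_sX)_{s\xi}\cong H^i(\fu,X_f/X)_\xi\cong H^{i+1}(\fu,X)_\xi.
\]
For $1\le j\le n$ the algebra $s_j\cdots s_1y(\n_y)$ contains the generator $f$ of $s_j$. So we may apply this isomorphism $n$ times, and get
\[
H^0(y(\n_y),T_yM)_\xi\cong H^n(\n_y,M)_{y^{-1}\xi}.
\]
The left side is non-zero because $y(\n_y)\subset\n_+$. The right side is a quotient of $(\bigwedge^n\n_y^*\otimes M)_{y^{-1}\xi}$, and $\bigwedge^n\n_y^*$ has weight $\rho-y^{-1}\rho$.
\end{proof}

\section{Wakimoto modules and twisted Verma modules}\label{sec:wak}

\subsection{Wakimoto modules}
Keep the notation of \S\ref{sub:length}. Let $\fa$ be the sum of $\mathring\h[t^{-1}]t^{-1}$ and the real root spaces $\g_\beta$ with $\bar\beta\in u(\mathring\Delta_+)$. Put $\fa_\pm=\fa\cap\n_\pm$. Then $\fa_+=\bigoplus_{\beta\in\Psi}\g_\beta$ and $\n_-=\fa_-\oplus\tau(\fa_+)$.

Let $W(\mu)=W^u(\mu)$ be the Wakimoto module with highest weight $\mu$ and twist $u$, as in \cite[\S4]{Ara}. We use only the following properties:
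\begin{equation}\label{eq:W}
\text{$W(\mu)$ is of type $\mu$, is free over $\fa_-$, and $W(\mu)^\vee$ is free over $\tau(\fa_+)$.}
\end{equation}
They come with the construction. In the definition by semi-infinite induction, $W(\mu)$ restricts to the semi-regular module of $\fa$, which is free over $\fa_-$ and cofree over $\fa_+$. See \cite[\S\S1.4, 2]{Vor99}, where the opposite choice of $\fa$ is made. They can also be read off from the free field realization \cite{FF90}.

The roots of $\n_{y_n^{-1}}$ form the set $-\Psi_n$, so $W(\mu)^\vee$ is $y_n^{-1}$-free for all $n$. If $y_n$ is a power of $t_{-\gamma}$, then $\n_{y_n}\subset\fa_-$, so $W(\mu)$ is $y_n$-free.

\subsection{Inductive limits}
The \emph{twisted Verma module} $M_n(\mu)=T_{y_n}M(\mu_n)$ is of type $\mu$ by Lemma \ref{Lem:free}.

\begin{Lem}\label{Lem:hom}
We have $\dim\Hom_\g(M_n(\mu),W(\nu))\le[M(\nu_n):L(\mu_n)]$. For $\mu=\nu$ this space is spanned by a map that is bijective on the $\mu$-weight space.
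\end{Lem}
\begin{proof}
Applying Lemma \ref{Lem:adjoint} $n$ times gives
\[
\Hom_\g(M_n(\mu),W(\nu))\cong\Hom_\g(M(\mu_n),X),\qquad X=\big(T_{y_n^{-1}}(W(\nu)^\vee)\big)^\vee.
\]
By Lemma \ref{Lem:free}, $X$ is of type $\nu_n$, so \eqref{eq:bound} gives the inequality. For $\mu=\nu$ the right side is spanned by a form that pairs the highest weight vectors non-trivially. This property is preserved at each of the $n$ steps, by Lemmas \ref{Lem:rank-one} (ii) and \ref{Lem:adjoint}.
\end{proof}

\begin{Pro}[cf.\ {\cite[Lemma 6.1.7]{Ark96}}]\label{Pro:limit}
For all large $n$, let $\phi_n:M_{n-1}(\mu)\to M_n(\mu)$ be a homomorphism whose kernel is zero or of type $\mu-r_n\beta_n$ with $r_n\in\Z_{>0}$. Then $\varinjlim M_n(\mu)\cong W(\mu)$.
\end{Pro}
\begin{proof}
The $\beta_n$ are distinct, so a given weight occurs in only finitely many kernels. Thus on each weight space $\phi_n$ is eventually injective, and hence bijective. So the limit $X$ is of type $\mu$. Each $\phi_n$ is bijective on the $\mu$-weight space. By Lemma \ref{Lem:hom} the maps $M_n(\mu)\to W(\mu)$ can be normalized compatibly. They define $\psi:X\to W(\mu)$, which is bijective on the $\mu$-weight space.

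The kernel and cokernel of $\psi$ have the same character. Suppose that they are non-zero, and let $\xi\ne\mu$ be a maximal weight of both. The kernel has a singular vector of weight $\xi$, hence so does $M_n(\mu)$ for large $n$. Lemma \ref{Lem:singular} gives
\[
y_n^{-1}(\mu-\xi)\in Q_+\qquad\text{for large }n.
\]
Since $\xi$ is maximal in the cokernel, it is also a weight of $W(\mu)/\fa_-W(\mu)$. By \eqref{eq:W} this space has character $\ex^\mu\prod_{\beta\in\Psi}(1-\ex^{-\beta})^{-1}$. So $\mu-\xi$ is a sum of roots in $\Psi$, and $y_n^{-1}(\mu-\xi)\in-Q_+$ for large $n$. This forces $\xi=\mu$, a contradiction.
\end{proof}

\section{BGG complexes}\label{sec:bgg}

\subsection{Verma modules}
We quote the following classical facts.

\begin{Th}\label{Th:classical}
Let $\Lam=\W(\lam)\circ\lam$ be an orbit.
\begin{enumerate}
\item \textup{(Jantzen sum formula, \cite{KK79}.)} For $\nu\in\Lam$ and any weight $\mu\ne\nu$,
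\[
[M(\nu):L(\mu)]\le\sum_\beta\,[M(s_\beta\circ\nu):L(\mu)],
\]
where $\beta$ runs over the positive integral roots outside $N(\nu)$.
\item \textup{(\cite[Proposition 2.5.5]{KT98}.)} If $w\ge w'$ in the Bruhat ordering of $\W(\lam)$, then $\dim\Hom_\g(M(w\circ\lam),M(w'\circ\lam))=1$.
\item \textup{(\cite{BGG75}, \cite[\S9.2]{Kum02}.)} Each Bruhat interval of length two in $\W(\lam)$ has four elements. One can attach signs to the coverings so that the four signs in each such interval have product $-1$.
\end{enumerate}
\end{Th}

In (i) the weights $s_\beta\circ\nu$ are distinct, are lower than $\nu$, and have length greater than $\ell(\nu)$. Induction on the height of $\nu-\mu$ gives, for $\nu\in\Lam$,
\begin{equation}\label{eq:linkage}
[M(\nu):L(\mu)]\ne0\ \Longrightarrow\ \mu\in\Lam,\text{ and }\mu=\nu\text{ or }\ell(\mu)>\ell(\nu).
\end{equation}
A second application of (i) then gives
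\begin{equation}\label{eq:mult}
[M(\nu):L(\mu)]\le1\qquad\text{if }\mu\rhd\nu.
\end{equation}

A \emph{BGG complex} for $\Lam$ is a complex $B=\bigoplus_{\mu\in\Lam}M(\mu)$, with $M(\mu)$ in degree $-\ell(\mu)$, whose component $d_{\nu,\mu}:M(\mu)\to M(\nu)$ is non-zero exactly when $\mu\rhd\nu$. Exactness is not assumed. Such a complex exists. Indeed, by (ii) each $M(\mu)$ is isomorphic to a unique submodule of $M(\lam)$, and $M(\mu)\subset M(\nu)$ for $\mu\rhd\nu$. Multiply these inclusions by the signs in (iii).

\subsection{The effect of a simple root}
Let $\alpha,s,e,f,\m$ be as in \S\ref{sec:twist}, and let $B$ be a BGG complex for $\Lam$.

\begin{Lem}\label{Lem:nonintegral}
Suppose that $\alpha$ is not integral. Then $f$ acts injectively on every subquotient of $B$, and $T_sB$ is a BGG complex for $s\circ\Lam$. Moreover $B\cong T_sB'$, summand by summand, for some BGG complex $B'$ for $s\circ\Lam$.
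\end{Lem}
\begin{proof}
A non-zero weight vector killed by $f$ would generate a finite-dimensional $\mathfrak{sl}_2$-module, so its weight would be integral on $\alpha^\vee$. This proves the first claim. By \eqref{eq:N} the map $\mu\mapsto s\circ\mu$ preserves $\ell$ and $\rhd$, so Lemma \ref{Lem:rank-one} gives the second. For $\mu\rhd\nu$, the map
\[
T_s:\Hom_\g(M(s\circ\mu),M(s\circ\nu))\to\Hom_\g(M(\mu),M(\nu))
\]
is an injection of one-dimensional spaces. So $d=T_sd'$ for some $d'$, and $(d')^2=0$ by Lemma \ref{Lem:rank-one} (i).
\end{proof}

Now suppose that $\alpha$ is integral. Put $\Lam^+=\{\mu\in\Lam:\alpha\notin N(\mu)\}$, so that $\Lam=\Lam^+\sqcup s\circ\Lam^+$. For $\mu\in\Lam^+$ we have $s\circ\mu\rhd\mu$. The component $d_{\mu,s\circ\mu}$ maps $M(s\circ\mu)$ isomorphically onto a submodule $M'(\mu)\subset M(\mu)$. This submodule is generated by $f^rv$, where $v$ is the highest weight vector and $r=\langle\mu+\rho,\alpha^\vee\rangle$. Put
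\[
A=\bigoplus_{\mu\in\Lam^+}M(s\circ\mu),\qquad A'=\bigoplus_{\mu\in\Lam^+}M'(\mu),\qquad J=A\oplus A'\subset B.
\]
The quotient
\[
P=B/J=\bigoplus_{\mu\in\Lam^+}M(\mu)/M'(\mu)
\]
is free over $\m$, and $e$ and $f$ act on it locally nilpotently. Let $c:A\to A'$ be the isomorphism $\bigoplus_\mu d_{\mu,s\circ\mu}$. Define $h:J\to J$ to be $c^{-1}$ on $A'$ and zero on $A$.

\begin{Lem}\label{Lem:homotopy}
$J$ is a subcomplex of $B$, and $dh+hd=1$ on $J$.
\end{Lem}
\begin{proof}
The module $J$ is generated by singular vectors whose weights are negative on $\alpha^\vee$. Since $P$ is $\mathfrak{sl}_2$-integrable, it has no such vectors. So $\Hom_\g(J,P)=0$, and $dJ\subset J$.

If $\mu,\nu\in\Lam^+$ and $s\circ\mu\rhd\nu$, then $\nu=\mu$ by the lifting property of the Bruhat ordering \cite[Proposition 2.2.7]{BB05}. So the block of $d$ from $A$ to $A'$ is exactly $c$. On $A\oplus A'$ we may thus write
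\[
d=\begin{pmatrix}a&b\\c&a'\end{pmatrix},\qquad
h=\begin{pmatrix}0&c^{-1}\\0&0\end{pmatrix},\qquad
dh+hd=\begin{pmatrix}1&ac^{-1}+c^{-1}a'\\0&1\end{pmatrix}.
\]
The upper right entry of the last matrix vanishes, because $d^2=0$ gives $ca+a'c=0$.
\end{proof}

\subsection{Exactness}

\begin{Th}\label{Th:BGG}
Every BGG complex $B$ for $\W(\lam)\circ\lam$ is a resolution of $L(\lam)$.
\end{Th}
\begin{proof}
We claim that every singular vector of $H^\bullet(B)$ has weight $\lam$. Otherwise, by \eqref{eq:linkage}, some singular vector has a weight $\mu$ in the orbit with $N(\mu)\ne\emptyset$. Among all orbits, all $B$, all such $\mu$ and all $\beta\in N(\mu)$, choose an instance where $\beta$ has least height. Since $(\beta|\beta)>0$, there is a simple root $\alpha$ with $\langle\beta,\alpha^\vee\rangle>0$. Put $s=s_\alpha$. Then $s\beta$ has smaller height than $\beta$, and it is positive unless $\beta=\alpha$.

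Suppose that $\alpha$ is integral. Lemma \ref{Lem:homotopy} gives $H^\bullet(B)\cong H^\bullet(P)$, which is $\mathfrak{sl}_2$-integrable. Hence $(\mu+\rho|\alpha)>0$. So $\beta\ne\alpha$, and
\[
(\mu+\rho|s\beta)=(\mu+\rho|\beta)-\langle\beta,\alpha^\vee\rangle(\mu+\rho|\alpha)<0.
\]
Thus $s\beta\in N(\mu)$, contrary to the choice of $\beta$.

Suppose that $\alpha$ is not integral. By Lemma \ref{Lem:nonintegral}, $T_sB$ is a BGG complex and $H^\bullet(T_sB)\cong T_sH^\bullet(B)$. By Lemma \ref{Lem:rank-one}, a non-zero map $M(\mu)\to H^\bullet(B)$ gives a non-zero map $M(s\circ\mu)\to H^\bullet(T_sB)$. Since $s\beta\in N(s\circ\mu)$, this is again a contradiction, and the claim follows.

Every non-zero subquotient of $B$ has a singular vector, and the weight $\lam$ occurs only in $B^0$. So $H^i(B)=0$ for $i\ne0$, and the non-zero quotient $H^0(B)$ of $M(\lam)$ is simple.
\end{proof}

\subsection{Maps between twisted BGG complexes}

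\begin{Pro}\label{Pro:step}
Let $\alpha$ be an integral simple root and $s=s_\alpha$. There is a morphism of complexes $\phi:B\to T_sB[-1]$ that maps each $M(\mu)$ into $T_sM(s\circ\mu)$ and has the following properties for every $y\in\W$ with $\ell(ys)>\ell(y)$.
\begin{enumerate}
\item $T_y\phi$ is a quasi-isomorphism.
\item For $\mu\in\Lam^+$, the kernel of $T_y\phi$ on $T_yM(\mu)$ is isomorphic to $T_yM(s\circ\mu)$.
\end{enumerate}
\end{Pro}
\begin{proof}
Since $P_f=0$, we have $J\subset B\subset J_f=B_f$. This gives an exact sequence $0\to P\to J_f/J\to B_f/B\to0$. The operator $\exp(e)\exp(-f)\exp(e)$ is an isomorphism of complexes $P\cong P^\sigma$ that preserves the summands. So we have two exact sequences of complexes
\begin{equation}\label{eq:two}
0\to J\to B\xrightarrow{\pi}P\to0,\qquad
0\to P\xrightarrow{j}T_sJ\xrightarrow{q}T_sB\to0.
\end{equation}
Define
\[
\theta=q\circ T_sh\circ j,\qquad\phi=\theta\circ\pi.
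\]
Then $d\theta+\theta d=qj=0$, so $\phi$ is a morphism to $T_sB[-1]$. It kills $M(\mu)$ for $\mu\notin\Lam^+$. For $\mu\in\Lam^+$, the map $j$ sends $M(\mu)/M'(\mu)$ into $T_sM'(\mu)$. The map $q\circ T_sh$ sends the latter isomorphically onto the summand $T_sM(s\circ\mu)$ of $T_sB$.

The hypothesis on $y$ gives $\n_y\subset\m$. All modules in \eqref{eq:two} are free over $\m$; for $T_sJ$ and $T_sB$ this follows from \eqref{eq:PBW}. By Lemma \ref{Lem:free}, both sequences stay exact after applying $T_y$. In particular $T_yj$ is injective, so the kernel in (ii) is $T_yM'(\mu)\cong T_yM(s\circ\mu)$.

The complexes $T_yJ$ and $T_yT_sJ$ are contractible by Lemma \ref{Lem:homotopy}. Hence $T_y\pi$ is a quasi-isomorphism, and the connecting map $\partial:H^{i-1}(T_yT_sB)\to H^i(T_yP)$ is bijective. Omitting $T_y$ from the names of maps, a cocycle $z\in T_yP$ satisfies $jz=d\big((T_sh)jz\big)$. This says that $\partial[\theta z]=[z]$. So $T_y\theta$ induces $\partial^{-1}$, which proves (i).
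\end{proof}

\section{Two-sided BGG resolutions of admissible representations}\label{sec:main}

\subsection{Regular dominant weights}

\begin{Th}\label{Th:main}
Let $\lam$ be non-critical and regular dominant, let $\Lam=\W(\lam)\circ\lam$, and let $u\in\mathring\W$ be any twist.
\begin{enumerate}
\item If $\mu,\nu\in\Lam$ and $\mu\rhd_\si\nu$, then $\dim\Hom_\g(W^u(\mu),W^u(\nu))=1$.
\item There is a complex $C(\lam)$ in the category $\mathcal O$ with
\[
C^i(\lam)=\bigoplus_{\mu\in\Lam,\ \ell^\si(\mu)=i}W^u(\mu),\qquad
H^i(C(\lam))\cong\begin{cases}L(\lam)&\text{if }i=0,\\0&\text{if }i\ne0,\end{cases}
\]
whose component $d_{\nu,\mu}:W^u(\mu)\to W^u(\nu)$ is non-zero exactly when $\mu\rhd_\si\nu$.
\end{enumerate}
\end{Th}
\begin{proof}
\emph{Step 1: the complex.} We choose BGG complexes $B_n$ for the orbits $y_n^{-1}\circ\Lam$, starting from any $B_0$. The root $\alpha_n$ is integral for $y_{n-1}^{-1}\circ\Lam$ exactly when $\beta_n\in\Delta(\lam)$. In that case put $B_n=B_{n-1}$ and take the map $B_{n-1}\to T_{s_n}B_n[-1]$ of Proposition \ref{Pro:step}. Otherwise take $B_n$ and an isomorphism $B_{n-1}\to T_{s_n}B_n$ from Lemma \ref{Lem:nonintegral}. Applying $T_{y_{n-1}}$ and shifting, we obtain quasi-isomorphisms
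\[
\phi_n:C_{n-1}\to C_n,\qquad\text{where}\quad C_n=T_{y_n}B_n[-c_n]=\bigoplus_{\mu\in\Lam}M_n(\mu).
\]
Each $\phi_n$ maps $M_{n-1}(\mu)$ into $M_n(\mu)$. If $\beta_n\notin N(\mu)$, Proposition \ref{Pro:step} (ii) and Lemma \ref{Lem:free} show that
\begin{equation}\label{eq:kernel}
\ker\big(\phi_n|_{M_{n-1}(\mu)}\big)\ \text{ is }\
\begin{cases}
\text{zero}&\text{if }\beta_n\notin\Delta(\lam),\\
\text{of type }s_{\beta_n}\circ\mu&\text{if }\beta_n\in\Delta(\lam).
\end{cases}
\end{equation}
In the second case $\langle\mu+\rho,\beta_n^\vee\rangle$ is a positive integer. Since $N(\mu)$ is finite, Proposition \ref{Pro:limit} gives $\varinjlim M_n(\mu)\cong W(\mu)$.

Put $C(\lam)=\varinjlim C_n$. The summand $M_n(\mu)$ lies in degree $c_n-\ell(\mu_n)$, which equals $\ell^\si(\mu)$ for large $n$ by \eqref{eq:degree}. So $C(\lam)$ has the stated terms. They lie in $\mathcal O$ because the $\mu$ are distinct elements of $\lam-Q_+$. Inductive limits are exact, so $H^\bullet(C(\lam))\cong H^\bullet(B_0)$, which is given by Theorem \ref{Th:BGG}. In each $C_n$ only adjacent weights are joined by a non-zero component. Hence $d_{\nu,\mu}=0$ unless $\mu\rhd_\si\nu$.

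\emph{Step 2: non-vanishing.} Let $\mu\rhd_\si\nu$. First assume that $N(\mu)$ and $N(\nu)$ do not meet $\Psi$. Then $\mu\rhd\nu$ by \eqref{eq:degree} with $n=0$. So the differential of $B_0$ sends the highest weight vector of $M(\mu)$ to a vector whose component $v\in M(\nu)$ is non-zero and singular. The image of $v$ in $W(\nu)$ lies in the image of $d_{\nu,\mu}$.

Suppose that $d_{\nu,\mu}=0$. Then there is a first $m$ for which $v$ has image zero in $M_m(\nu)$. By \eqref{eq:kernel} and \eqref{eq:bound}, $\beta_m$ is integral and $L(\mu)$ occurs in $M(s_{\beta_m}\circ\nu)$. Since $\beta_m\notin N(\nu)$, we have
\[
\ell(s_{\beta_m}\circ\nu)\ge\ell(\nu)+1=\ell(\mu).
\]
So \eqref{eq:linkage} forces $\mu=s_{\beta_m}\circ\nu$. But then $\beta_m\in N(\mu)\cap\Psi$, a contradiction.

In general, choose $n$ such that $y_n$ is a power of $t_{-\gamma}$ and $\Psi_n$ contains $(N(\mu)\cup N(\nu))\cap\Psi$. Removing the first $n$ letters does not change the periodic word. Hence $\Psi=\{y_n^{-1}\beta_m:m>n\}$, and $N(\mu_n)$ and $N(\nu_n)$ do not meet $\Psi$. By \eqref{eq:degree} we have $\mu_n\rhd\nu_n$, and so $\mu_n\rhd_\si\nu_n$.

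The sequence $B_n,B_{n+1},\dots$ with its maps is an instance of Step 1 for the orbit $y_n^{-1}\circ\Lam$. Let $(C',d')$ be the resulting complex. The case just treated gives $d'_{\nu_n,\mu_n}\ne0$. Since $T_{y_n}$ commutes with inductive limits,
\[
C(\lam)\cong T_{y_n}C'[-c_n],\qquad d_{\nu,\mu}=\pm T_{y_n}(d'_{\nu_n,\mu_n}).
\]
The module $W(\nu_n)$ is $y_n$-free, so $d_{\nu,\mu}\ne0$ by Lemma \ref{Lem:free} (ii). This proves (ii).

\emph{Step 3: uniqueness.} Let $\mu\rhd_\si\nu$. We have
\[
\Hom_\g(W(\mu),W(\nu))=\varprojlim\Hom_\g(M_n(\mu),W(\nu)).
\]
For large $n$, \eqref{eq:degree} gives $\mu_n\rhd\nu_n$. By Lemma \ref{Lem:hom} and \eqref{eq:mult}, the spaces on the right then have dimension at most one, and so does their limit. The limit contains $d_{\nu,\mu}\ne0$. This proves (i).
\end{proof}

\begin{Rem}
In \cite{Ara} the derivation $D$ is omitted from $\g$. This does not change the space in (i). The argument of Step 3 with $\nu=\mu$ gives $\End_\g W(\mu)=\C$. So the Casimir operator acts on $W(\mu)$ by the scalar $(\mu+2\rho|\mu)$, which is constant on $\Lam$. That operator is $2(\lam+\rho)(K)D$ plus an expression in $[\g,\g]$. Hence every $[\g,\g]$-homomorphism $W(\mu)\to W(\nu)$ commutes with $D$.
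\end{Rem}

\subsection{Admissible weights}
A weight $\lam$ is \emph{admissible} \cite{KW89} if it is regular dominant and $\Delta(\lam)$ has the same rational span as the set of all real roots. Such a weight is non-critical. As in \cite{Ara}, let $Pr_k^+$ be the set of admissible weights of level $k$ that are dominant integral for $\mathring\g$. Let $y=\bar yt_\eta$, with $\bar y\in\mathring\W$, be an element of the extended affine Weyl group that maps the positive roots of $\Delta(k\Lam_0)$ to positive roots. Put $Pr_{k,y}=y\circ Pr_k^+$.

\begin{Co}\label{Co:adm}
Let $k$ be an admissible number.
\begin{enumerate}
\item \textup{(\cite[Theorem 6.11]{Ara}.)} For $\lam\in Pr_k^+$, both assertions of Theorem \ref{Th:main} hold for the modules $W^1(w\circ\lam)$, with the semi-infinite length and Bruhat ordering of the affine Weyl group $\W(\lam)$.
\item \textup{(\cite[Theorem 6.15]{Ara}.)} For $\lam=y\circ\lam'\in Pr_{k,y}$, they hold for the modules $W^{\bar y}(w\circ\lam)$, with the length and ordering transported from $\W(\lam')$ by conjugation with $y$.
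\item Every admissible representation has a two-sided resolution by untwisted Wakimoto modules.
\end{enumerate}
\end{Co}
\begin{proof}
For (i) and (iii) take $u=1$. In case (i), $\ell^\si(w\circ\lam)$ counts the inversions $\beta$ of $w$ in $\Delta(\lam)$ with the sign of $\bar\beta$. This is the definition of the semi-infinite length of $w$.

For (ii) take $u=\bar y$. The element $y$ maps $N(w\circ\lam')$ onto $N(ywy^{-1}\circ\lam)$ and acts on the finite parts of roots as $\bar y$. So $\ell^\si(ywy^{-1}\circ\lam)$ is the semi-infinite length of $w\in\W(\lam')$.
\end{proof}

\end{document}
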